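# Soft walls in arbitrary tight-binding media: spectral flow and gap filling without periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez Araya, Gontier and Van Den Bosch proved that moving a soft wall through one cell of a periodic chain produces a spectral flow equal to minus the number of Bloch bands below the energy. We remove periodicity from this theorem, and we prove a version valid in every dimension, in every direction and at all energies. Our main application concerns an arbitrary short-range Hamiltonian in dimension $d\ge2$, with no periodicity, ergodicity or topological assumption. Every soft wall fills every gap that has a uniformly positive density of states below it, unless the normal of the wall lies in a set of zero one-dimensional Hausdorff measure. We characterize the possible exceptional sets and prove a sharp lower bound on the density of edge states. For periodic and mixing random media, only rational directions can be exceptional.

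## 1. Introduction

### 1.1 Previous results

Let $H$ be a periodic operator on $\ell^2(\mathbb Z;\mathbb C^N)$ with summable hopping, and let $w$ be a Lipschitz wall. The main theorem of [GGV] states that, for $E\notin\sigma(H)$,
$$\operatorname{Sf}\big(H+w(\cdot-t),E,[0,1]\big)=-\mathcal N(E),\tag{1}$$
where $\mathcal N(E)$ is the number of Bloch bands below $E$. The authors deduce lower bounds on the number of edge states for periodic chains, and for periodic planar models with commensurate walls. They remark, without proof, that incommensurate walls should fill all gaps.

The closest other results I know are these.

* Gontier [G] proved gap filling for periodic continuum Schrödinger operators in the plane, cut at an incommensurate angle. Amenoagbadji and Weinstein [AW] study incommensurate edges of periodic honeycomb operators in a perturbative regime.
* Hempel and Kohlmann [HK] showed that the gaps of a periodic operator fill as the angle of a grain boundary tends to zero. For non-periodic potentials on a tube, [HKSV] shows that suitable dislocations create eigenvalues in a gap.
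* For covariant families of continuum operators, Kellendonk [K] identified the integrated density of states in a gap with an averaged boundary force. Kellendonk and Scaglione [KS] relate it to an averaged spectral flow for aperiodic tight-binding chains.
* Gap filling is well known when the Hall conductance is nonzero; see for example [EG].

### 1.2 Setting

Let $X\subset\mathbb R^d$ satisfy $\sup_y\#(X\cap B(y,1))<\infty$. An operator $A$ on $\ell^2(X;\mathbb C^N)$ has $N\times N$ blocks $A_{xy}$. It has *range* $r$ if $A_{xy}=0$ for $|x-y|>r$.

A **medium** is a bounded self-adjoint operator $H$ that is a norm limit of bounded operators of finite range. This covers crystals, quasicrystals and amorphous solids, with bounded disorder and arbitrary magnetic fields. Put $P_E=1_{(-\infty,E]}(H)$.

A **wall** is a continuous function $w$ from $\mathbb R$ to the Hermitian $N\times N$ matrices such that $w(s)\to0$ as $s\to+\infty$, and whose lowest eigenvalue tends to $+\infty$ as $s\to-\infty$. It is **regular** if it is locally absolutely continuous and $(w(s)-i)^{-1}$ has an integrable derivative. Every nonincreasing Lipschitz wall is regular (see Section 4). For $n\in S^{d-1}$ and $t\in\mathbb R$, set
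$$H_{n,t}=H+W_{n,t},\qquad (W_{n,t}\psi)_x=w(x\cdot n-t)\psi_x .$$

Let $\mathcal Q_\ell$ be the family of compact convex sets that contain a ball of radius $\ell\ge1$. Define the uniform lower integrated density of states by
$$\rho(E)=\sup_{\ell}\ \inf_{Q\in\mathcal Q_\ell}\frac{\operatorname{Tr}(1_QP_E)}{|Q|},\qquad E_*=\inf\{E:\rho(E)>0\}.$$
For a periodic medium with unit cell $\Gamma$, we have $E_*=\min\sigma(H)$, and $\rho(E)=\mathcal N(E)/|\Gamma|$ in a gap. This value survives every short-range perturbation of norm less than $\operatorname{dist}(E,\sigma(H))$ (see Section 2).

### 1.3 New results

The first theorem extends (1) to every chain. No averaging over configurations is involved.

**Theorem 1 (spectral flow).** *Let $d=1$, let $H$ be any medium and $w$ any wall, and write $H_t=H_{1,t}$. Let $E\notin\sigma(H)$. Then $E\notin\sigma_{\rm ess}(H_t)$ for all $t$, and there is a constant $C$ such that, for every interval $J=[a,b)$,*
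$$\big|\operatorname{Sf}(H_t,E,[a,b])+\operatorname{Tr}(1_JP_E)\big|\le C+4\|(1-1_J)P_E1_J\|_{\rm HS}^2 .$$
*The right side is $o(b-a)$, uniformly as $b-a\to\infty$. It is bounded if $\|H_{xy}\|=O((1+|x-y|)^{-\alpha})$ for some $\alpha>1$.*

For a periodic chain and an integer $p$, the flow over $[0,p]$ is $p$ times the flow over $[0,1]$, and $\operatorname{Tr}(1_{[0,p)}P_E)=p\,\mathcal N(E)$. Letting $p\to\infty$ gives (1), now for merely continuous walls and continuous Bloch symbols.

The second theorem is the version for all dimensions and all energies, including energies inside $\sigma(H)$. Let $\dot W_{n,t}$ be multiplication by $-w'(x\cdot n-t)$.

**Theorem 2 (sum rule).** *Let $H$ be any medium, $w$ a regular wall and $f\in C_c(\mathbb R)$. As $\ell\to\infty$, uniformly in $Q\in\mathcal Q_\ell$ and $n\in S^{d-1}$,*
$$\int_{\mathbb R}\operatorname{Tr}\big(1_Q\dot W_{n,t}f(H_{n,t})\big)\,dt=\int_{\mathbb R}f(E)\operatorname{Tr}(1_QP_E)\,dE+o(|Q|).\tag{2}$$

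The remaining theorems concern $d\ge2$ and a wall at a *fixed* position. Let $\pi_n$ be the projection onto $n^\perp$, and let $b_\ell$ be the volume of a $(d-1)$-ball of radius $\ell$. Define the cylinders
$$Z(y,n,\ell,L)=\{x:\ |\pi_n(x-y)|\le\ell,\ |(x-y)\cdot n|\le L\}.$$
For bounded Borel $f\ge0$, we count states per unit area of the wall by
$$D^+(f)=\sup_L\ \limsup_{\ell\to\infty}\ \sup_{y\cdot n=t}\ b_\ell^{-1}\operatorname{Tr}\big(1_{Z(y,n,\ell,L)}f(H_{n,t})\big),$$
$$D^-(f)=\sup_L\ \liminf_{\ell\to\infty}\ b_\ell^{-1}\operatorname{Tr}\big(1_{Z(tn,n,\ell,L)}f(H_{n,t})\big).$$
Thus $D^+$ is an upper Banach density, and $D^-\le D^+$ is an ordinary lower density.

A set $S\subset\mathbb R^d$ is *relatively dense* if it meets every ball of some fixed radius. Call $K\subset S^{d-1}$ **thin** if there are a relatively dense set $S$ and $\delta>0$ such that
$$|y\cdot n|\ge\delta\qquad\text{for all }y\in S,\ n\in K .$$
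A countable union of thin sets is **σ-thin**.

**Theorem 3 (gap filling in arbitrary media).** *Let $d\ge2$ and let $H$ be any medium. There is a σ-thin set $\mathcal E\subset S^{d-1}$, depending only on $H$, such that the following holds for every $n\notin\mathcal E$, every $t\in\mathbb R$ and every wall $w$.*

1. *$\sigma(H_{n,t})\supset[E_*,\infty)$.*
2. *If $w$ is $\nu$-Lipschitz, then $D^+(1_I)\ge\nu^{-1}\int_I\rho(E)\,dE$ for every bounded open interval $I$.*

**Theorem 4 (size and optimality of the exceptional set).** *Let $d\ge2$.*

1. *Every thin set has Hausdorff dimension less than $1$. Hence σ-thin sets have zero one-dimensional Hausdorff measure, whatever $d$ is. Some σ-thin sets have dimension exactly $1$.*
2. *For every σ-thin set $A$ there is a medium on $\mathbb Z^d$, with $(1,3)\cap\sigma(H)=\emptyset$ and $\rho(2)=1$, such that each $n\in A$ admits a Lipschitz wall with $2\notin\sigma(H_{n,0})$.*

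Homogeneous media allow a stronger conclusion. Let $X$ be a lattice, scaled to have a unit cell of volume $1$. Let $(T_a)_{a\in X}$ be an ergodic measure-preserving action on a standard probability space $\Omega$. An **ergodic medium** is a measurable family of self-adjoint operators $H_\omega$ such that $\|(H_\omega)_{xy}\|\le h(x-y)$ for some $h\in\ell^1(X)$, and
$$(H_{T_a\omega})_{xy}=e^{i(\beta(x)-\beta(y))}(H_\omega)_{x+a,y+a}$$
for some real function $\beta=\beta_{a,\omega}$. Let $k(E)=\mathbb E\operatorname{tr}(P_E)_{00}$ be its integrated density of states. A direction is *rational* if it is parallel to a nonzero vector of the dual lattice.

**Theorem 5 (periodic and ergodic media).** *Let $d\ge2$. For each $n$ outside a countable set, almost surely the following holds for all $t$ and all walls $w$. The spectrum of $H_{\omega,n,t}$ contains $[\inf\{k>0\},\infty)$. If $w$ is $\nu$-Lipschitz, then*
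$$D^-(1_I)\ge\frac1\nu\int_Ik(E)\,dE\quad\text{for every bounded open interval }I .$$
*If $T$ is mixing, this holds for every irrational $n$. This case includes periodic media ($\Omega$ a point), constant magnetic fields and i.i.d. disorder.*

In particular, Theorem 5 proves the statement left unproved in [GGV], in every dimension and with a density bound.

The constant $1/\nu$ in Theorems 3 and 5 is sharp. Take $H=0$ on $\ell^2(\mathbb Z^d)$, $w(s)=\nu\max(-s,0)$ and $I\subset(0,\infty)$. Then $1_I(H_{n,t})$ is the indicator of a slab of width $|I|/\nu$, so $D^\pm(1_I)=|I|/\nu$ for irrational $n$, by Weyl equidistribution. For rational $n$ the spectrum in this example is a discrete set, so rational directions must be excluded. We make no claim about the spectral type of the edge spectrum.

**Sources of the ideas.** Identity (2) is a deterministic, all-energy counterpart of the boundary force formula of [K]. The observation that a small rotation acts far away as a translation is used in [HK]. Boshernitzan [B] proved that almost every projection of a relatively dense planar set is dense, and stated without proof a planar analogue of Theorem 4(1). The countability argument in Section 8 is that of Pugh and Shub [PS].

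## 2. Locality

Write $\Lambda^r$ for the closed $r$-neighbourhood of $\Lambda$. Dilating $Q\in\mathcal Q_\ell$ about the centre of its ball by the factors $1\pm(r+1)/\ell$ shows that
$$\#(X\cap Q)\le C|Q|,\qquad \#\big(X\cap(\partial Q)^r\big)\le C_r|Q|/\ell.\tag{3}$$
Also, $\#(X\cap Z(y,n,\ell,L))\le C_Lb_\ell$ for $\ell\ge1$.

By (3), $\operatorname{Tr}(1_Q[A,B])=o(|Q|)$ for $A,B$ in the $C^*$-algebra generated by finite-range operators. Homotopic projections in this algebra are unitarily equivalent in it. So $\rho(E)$ is constant along any norm-continuous path of media that keeps $E$ in a gap, as claimed in Section 1.2.

Fix $z=i(2\|H\|+2)$. A *potential* is a block-diagonal self-adjoint operator $V$, possibly unbounded. Put $R_V=(V-z)^{-1}$. We also allow $V=\infty$, with $R_\infty=0$ and $f(H+\infty)=0$.

**Lemma 6.** *For $f\in C_0(\mathbb R)$ and $\varepsilon>0$ there are $r,\delta>0$ such that, for all potentials $V,V'$ and all $\Lambda\subset\mathbb R^d$:*

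*(a) $\|(1-1_{\Lambda^r})f(H+V)1_\Lambda\|\le\varepsilon$;*

*(b) if $\|(R_V-R_{V'})1_{\Lambda^r}\|\le\delta$, then $\|(f(H+V)-f(H+V'))1_\Lambda\|\le\varepsilon$.*

*Proof.* By Stone–Weierstrass, $f$ is a uniform limit of polynomials without constant term in $(\lambda-z)^{-1}$ and $(\lambda-\bar z)^{-1}$. Moreover
$$(H+V-z)^{-1}=\sum_{j\ge0}(-R_VH)^jR_V,\qquad \|R_VH\|\le\tfrac12 .$$
Truncate the series and replace $H$ by a nearby finite-range operator $H'$. This gives one noncommutative polynomial $p$ with
$$\|f(H+V)-p(H',R_V,R_V^*)\|\le\varepsilon/3\qquad\text{for all }V.$$
For $r$ large, $p(H',R_V,R_V^*)$ has range $r$, and $p(H',R_V,R_V^*)1_\Lambda$ depends only on $R_V1_{\Lambda^r}$. The dependence is Lipschitz, uniformly in $\Lambda$. Both claims follow. ∎

For an ergodic medium, $z$, $r$ and $\delta$ can be chosen independently of $\omega$.

For any wall, $(w(s)-z)^{-1}$ has limits at $\pm\infty$ and so is uniformly continuous. By (b), $t\mapsto f(H_{n,t})$ is uniformly norm continuous. We write $w_j\to w$ if $(w_j-z)^{-1}\to(w-z)^{-1}$ uniformly. In that case, again by (b), the corresponding operators $f(H_{n,t})$ converge in norm.

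## 3. Proof of Theorem 1

Write $P=P_E$, $\theta_t=1_{[t,\infty)}$ and $p_t=1_{(-\infty,E)}(H_t)$. For operators depending on parameters, write $A\approx B$ if for every $\varepsilon>0$ there is an $m$, independent of the parameters, such that $A-B$ is the sum of an operator of rank at most $m$ and one of norm at most $\varepsilon$.

**Step 1: the projections.** Let $f\in C_0(\mathbb R)$. Apply Lemma 6(b) with $V'=0$ and with $V'=\infty$. It shows that $(f(H_t)-f(H))\theta_{t+L}$ and $f(H_t)(1-\theta_{t-L})$ tend to zero in norm as $L\to\infty$, uniformly in $t$. Hence
$$f(H_t)\approx f(H)\theta_t.\tag{4}$$

Choose $\eta>0$ with $[E-2\eta,E+2\eta]\cap\sigma(H)=\emptyset$. Take $f=1$ on $[E-\eta,E+\eta]$ and $f=0$ on $\sigma(H)$. Then $f(H_t)\approx0$, so the rank of $1_{[E-\eta,E+\eta]}(H_t)$ is bounded uniformly in $t$. In particular $E\notin\sigma_{\rm ess}(H_t)$.

The operators $H_t$ and $H$ have a common lower bound below $E$. Take $g\in C_c(\mathbb R)$ equal to $1$ from that bound up to $E$, and equal to $0$ above $E+\eta$. Then $g(H)=P$, and $p_t\approx g(H_t)\approx P\theta_t$ by (4). Lemma 6(a), applied to the part of $J$ at distance more than $r$ from its endpoints, gives $(1-1_J)P1_J\approx0$. Therefore
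$$\Delta:=p_a-p_b\ \approx\ T:=1_JP1_J.\tag{5}$$
In particular $\Delta$ is compact.

**Step 2: the flow is an index.** For orthogonal projections with compact difference, set
$$\operatorname{ind}(p,p')=\dim\ker(p-p'-1)-\dim\ker(p-p'+1).$$
We use two facts from [ASS]. The index is additive: $\operatorname{ind}(p,p'')=\operatorname{ind}(p,p')+\operatorname{ind}(p',p'')$. And for $0<\lambda<1$, the eigenvalues $\pm\lambda$ of $p-p'$ have equal multiplicity.

As in [GGV], the spectral flow is defined by
$$\operatorname{Sf}=\sum_i\Big(\operatorname{rank}1_{[E,E+\alpha_i)}(H_{t_{i-1}})-\operatorname{rank}1_{[E,E+\alpha_i)}(H_{t_i})\Big).$$
Here $(t_i)$ is a partition of $[a,b]$, and $\alpha_i\in(0,\eta)$ satisfies $E\pm\alpha_i\notin\sigma(H_t)$ for $t\in[t_{i-1},t_i]$. On that interval the projections $1_{(-\infty,E+\alpha_i)}(H_t)$ are norm continuous and have compact differences, so their mutual index is zero. By additivity, the $i$-th summand is $-\operatorname{ind}(p_{t_{i-1}},p_{t_i})$. Thus $\operatorname{Sf}=-\operatorname{ind}(p_a,p_b)$.

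**Step 3: counting.** Let $\#_c(A)$ be the number of eigenvalues of $A$ above $c$. By the symmetry of the spectrum of $\Delta$,
$$\operatorname{ind}(p_a,p_b)=\#_{1/2}(\Delta)-\#_{1/2}(-\Delta).$$
Use (5) with $\varepsilon=1/4$. Taking real parts, both error terms may be assumed self-adjoint. Since $T\ge0$, the min-max principle gives
$$\#_{3/4}(T)-m\le\#_{1/2}(\Delta)\le\#_{1/4}(T)+m,\qquad \#_{1/2}(-\Delta)\le m .$$
For $\lambda\in[0,1]$ and $c\in\{1/4,3/4\}$ we have $|1_{\lambda>c}-\lambda|\le4\lambda(1-\lambda)$. Hence
$$|\operatorname{ind}(p_a,p_b)-\operatorname{Tr}T|\le2m+4\operatorname{Tr}(T-T^2)=2m+4\|(1-1_J)P1_J\|_{\rm HS}^2 .$$

The operator $(1-1_J)P1_J$ is $\approx0$, has norm at most $1$, and has rank $O(1+b-a)$. So its squared Hilbert–Schmidt norm is $o(b-a)$. Under the decay hypothesis, $\sup_t\|[H,\theta_t]\|_{\rm HS}<\infty$. The Riesz formula for $P$ then gives $\sup_t\|[P,\theta_t]\|_{\rm HS}<\infty$, and the error is bounded. ∎

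## 4. Proof of Theorem 2

We drop $n$ from the notation. All estimates are uniform in $n$.

**Step 1: passage to resolvents.** Choose $\kappa$ with $w+\kappa\ge2\|H\|+2$, and set $q(s)=(w(s)+\kappa)^{-1}$. We have $q'=-qw'q$, and $(w-i)q$ is bounded with bounded inverse. So regularity of $w$ is equivalent to $q'\in L^1$. (If $w$ is Lipschitz and nonincreasing, then $q'\ge0$, and $\|q'\|\le\operatorname{tr}q'$ is integrable.)

Let $R_t$ be multiplication by $q(x\cdot n-t)$, and put
$$G_t=(H_t+\kappa)^{-1}=(1+R_tH)^{-1}R_t=R_t(1-HG_t)=(1-G_tH)R_t .$$
Let $F(\lambda)=\int_\lambda^\infty f$. Define $\varphi(u)=F(1/u-\kappa)$ for $u>0$, and $\varphi(u)=0$ for $u\le0$. Then $\varphi\in C^1$, and
$$f(H_t)=G_t\varphi'(G_t)G_t=R_tY_tR_t,\qquad Y_t:=(1-HG_t)\varphi'(G_t)(1-G_tH).$$
With $s=x\cdot n-t$, it follows that $\operatorname{tr}\big(w'(s)f(H_t)_{xx}\big)=-\operatorname{tr}\big(q'(s)(Y_t)_{xx}\big)$. In particular,
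$$\big|\operatorname{tr}\big(w'(s)f(H_t)_{xx}\big)\big|\le C\|q'(s)\|.\tag{6}$$
So the left side of (2) converges absolutely. The integral on the right side of (2) equals $\operatorname{Tr}(1_QF(H))$. Thus (2) is equivalent to
$$\int\operatorname{Tr}(1_Q\dot R_tY_t)\,dt=-\operatorname{Tr}\big(1_Q\varphi((H+\kappa)^{-1})\big)+o(|Q|).\tag{7}$$

**Step 2: approximation.** We regard (7) as a statement about $(H,q,\varphi)$, with $G_t=(1+R_tH)^{-1}R_t$. Its left side is bounded by $C|Q|\,\|q'\|_{L^1}\sup_t\|Y_t\|$.

After division by $|Q|$, both traces in (7) are therefore continuous in $\varphi\in C^1([-1,1])$, uniformly in $Q$. So it suffices to treat $\varphi(u)=u^p$ with $p\ge1$. For such $\varphi$, they are likewise continuous in $H$ for the operator norm, and in $q$ for the norm $\|q\|_\infty+\|q'\|_{L^1}$.

Approximating $H$ and mollifying $q$, we may thus assume that $H$ has finite range and that $q''$ is bounded. We keep the bound $\|R_tH\|\le1/2$ and the limits $q(-\infty)=0$ and $q(+\infty)=\kappa^{-1}$.

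**Step 3: differentiation.** Now $G_t$ is norm differentiable, with $\dot G_t=(1-G_tH)\dot R_t(1-HG_t)$. For $0\le j<p$ put
$$A_j=G_t^j(1-G_tH),\qquad B_j=(1-HG_t)G_t^{p-1-j}.$$
Then $\frac d{dt}G_t^p=\sum_jA_j\dot R_tB_j$ and $Y_t=\sum_jB_jA_j$. Hence
$$\frac d{dt}\operatorname{Tr}(1_QG_t^p)-\operatorname{Tr}(1_Q\dot R_tY_t)=\sum_j\sum_{x,y\in X}\big(1_Q(x)-1_Q(y)\big)\operatorname{tr}\big[(A_j)_{xy}(\dot R_t)_{yy}(B_j)_{yx}\big].$$
By the Neumann series for $G_t$, the blocks of $A_j$ and $B_j$ are $O(e^{-c|x-y|})$, uniformly in $t$. The integral over $t$ of the right side is therefore bounded by
$$C\|q'\|_{L^1}\sum_{x\in X\cap Q}\ \sum_{y\in X\setminus Q}e^{-2c|x-y|},$$
which is $o(|Q|)$ by (3). Finally, $G_t\to0$ strongly as $t\to+\infty$, and $G_t\to(H+\kappa)^{-1}$ strongly as $t\to-\infty$. Integrating in $t$ gives (7). ∎

## 5. Reduction to countably many walls

Let $\mathcal W$ be the countable family of piecewise affine walls with the following properties:

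* there are finitely many nodes, all rational;
* the values at the nodes have entries in $\mathbb Q+i\mathbb Q$;
* $w=0$ to the right of the last node;
* $w'$ is a negative rational multiple of the identity to the left of the first node.

These walls are Lipschitz and regular. Let $\mathcal F$ be the countable family of trapezoidal functions of height $1$ with rational nodes.

**Lemma 7.** *Fix $H,n,t$, a sign $\pm$, and a bounded nondecreasing function $\varrho\ge0$. Suppose that*
$$D^\pm(f)\ge\operatorname{Lip}(w)^{-1}\int f\varrho\qquad\text{for all }w\in\mathcal W,\ f\in\mathcal F.$$
*Then $D^\pm(1_I)\ge\nu^{-1}\int_I\varrho$ for every $\nu$-Lipschitz wall and every bounded open interval $I$. Moreover, $\sigma(H_{n,t})\supset[\inf\{\varrho>0\},\infty)$ for every wall.*

*Proof.* Let $w$ be a wall and let $\eta>0$ be rational. Choose an integer $L$ such that $\|w\|\le\eta$ on $[L,\infty)$ and $w\ge1/\eta$ on $(-\infty,-L]$. On $[-L,L]$, approximate $w$ within $\eta$ by interpolating on a fine grid and rounding the values slightly. Continue linearly to $0$ on $[L,L+1]$, and continue with slope $-\eta$ on $(-\infty,-L]$. Letting $\eta\to0$ gives $w_j\in\mathcal W$ with $w_j\to w$. If $w$ is $\nu$-Lipschitz and the rounding is fine enough, then $\limsup_j\operatorname{Lip}(w_j)\le\nu$.

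Take $f\in\mathcal F$ with support in $I$. Take $g\in C_c(I)$ with $0\le g\le1$ and $g=1$ on $\operatorname{supp}f$. Let $A$ and $B$ be the operators $H_{n,t}$ for $w$ and $w_j$ respectively. Then $\eta_j:=\|g(A)-g(B)\|\to0$.

Fix $j$ with $\eta_j<1$. For $Z=Z(y,n,\ell,L)$ put $U=f(B)^{1/2}1_Z$. Since $g(B)U=U$,
$$U^*g(A)U\ge(1-\eta_j)U^*U .$$
Given $\varepsilon>0$, Lemma 6(a) provides an $r$, independent of $Z$, with $\|(1-1_{Z^r})U\|\le\varepsilon$. Write $U=1_{Z^r}U+(1-1_{Z^r})U$ and take Hilbert–Schmidt norms. Since $\|U\|\le1$,
$$\big((1-\eta_j)\operatorname{Tr}(1_Zf(B))\big)^{1/2}\le\|g(A)^{1/2}U\|_{\rm HS}\le\big(\operatorname{Tr}(1_{Z^r}g(A))\big)^{1/2}+\varepsilon(NC_Lb_\ell)^{1/2}.$$
Now $Z^r\subset Z(y,n,\ell+r,L+r)$ and $b_{\ell+r}/b_\ell\to1$. Divide by $b_\ell^{1/2}$ and let $\ell\to\infty$, then $\varepsilon\to0$, then $L\to\infty$. Showing the wall in the notation, we obtain
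$$D^\pm(1_I;w)\ge(1-\eta_j)\,D^\pm(f;w_j).$$
Letting $j\to\infty$ and then $f\uparrow1_I$ proves the first claim.

For a Lipschitz wall, the first claim gives $1_I(H_{n,t})\ne0$ for every open interval $I$ above $\inf\{\varrho>0\}$. This is the spectral inclusion. It passes to the limit $w_j\to w$: if $E$ lies in the spectrum for every $w_j$, then $\|f(A)\|\ge|f(E)|$ for all $f\in C_c(\mathbb R)$, so $E\in\sigma(A)$. ∎

## 6. Proof of Theorem 3

**Lemma 8.** *If $S\subset\mathbb R^d$ is relatively dense, then the set of $n$ for which $S\cdot n$ is not dense in $\mathbb R$ is σ-thin.*

*Proof.* This set is the union, over rational $a$ and rational $\delta>0$, of the sets
$$K=\{n:\ |y\cdot n-a|\ge\delta\ \text{ for all }y\in S\}.$$
Cover the sphere by finitely many caps, each with a centre $e$ such that $|a|\,|n-e|\le\delta/2$ on the cap. For $n\in K$ in such a cap, $|(y-ae)\cdot n|\ge\delta/2$ for all $y\in S$. Since $S-ae$ is relatively dense, this part of $K$ is thin. ∎

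Fix $w\in\mathcal W$, $f\in\mathcal F$ and a rational $\varepsilon>0$. Put $\nu=\operatorname{Lip}(w)$ and $m=\int f\rho$.

**Step 1: good positions of the wall are relatively dense.** By (6) and (3), there is an $L$ such that the terms with $|x\cdot n-t|>L$ contribute at most $\varepsilon|Q|$ to the left side of (2). For the other terms we use $f\ge0$, which gives
$$|\operatorname{tr}(w'(s)f(H_{n,t})_{xx})|\le\nu\operatorname{tr}f(H_{n,t})_{xx}.\tag{8}$$
For $e\in S^{d-1}$ and $y\in\mathbb R^d$, define
$$\tau_\ell(y,e)=\nu\,b_\ell^{-1}\operatorname{Tr}\big(1_{Z(y,e,\ell,L)}f(H_{e,\,y\cdot e})\big).$$

Apply (2) in the direction $e$ to $Q=Z(y,e,\ell,\ell)$, which has volume $2\ell b_\ell$. By the definition of $\rho$ and monotone convergence, the right side of (2) is at least $(m-\varepsilon)|Q|$ for large $\ell$, uniformly in $y$ and $e$.

For $t=y\cdot e+s$, the set $Q\cap\{|x\cdot e-t|\le L\}$ lies in $Z(y+se,e,\ell,L)$. It is empty if $|s|>\ell+L$. Hence
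$$\int_{-\ell-L}^{\ell+L}\tau_\ell(y+se,e)\,ds\ge2\ell\,(m-2\varepsilon).$$
So there is an $\ell_0$ such that, for all $\ell\ge\ell_0$ and all $e$, the set
$$S(e,\ell)=\{y:\ \tau_\ell(y,e)\ge m-3\varepsilon\}$$
meets every closed ball of radius $\ell+L$.

**Step 2: good positions are stable.** Fix $\ell\ge\ell_0$. Suppose that $y\in S(e,\ell)$, $|n-e|\le\delta$ and $|y\cdot n-t|\le\delta$. Then
$$|(x\cdot n-t)-(x-y)\cdot e|\le\delta(1+|x-y|).$$
Thus $W_{n,t}$ and $W_{e,y\cdot e}$ differ by $O(\delta)$ on any neighbourhood of $Z(y,e,\ell,L)$ of fixed radius. The bound does not depend on $y$ or $e$.

Let $y'$ be the orthogonal projection of $y$ onto $\{x\cdot n=t\}$. For small $\delta$ we have $Z(y,e,\ell,L)\subset Z(y',n,\ell+1,L+1)$. Now apply Lemma 6(b) with tolerance $\varepsilon/(\nu NC_L)$. It gives $\delta=\delta_\ell>0$, independent of $y,e,n,t$, for which
$$\nu\,b_\ell^{-1}\operatorname{Tr}\big(1_{Z(y',n,\ell+1,L+1)}f(H_{n,t})\big)\ge m-4\varepsilon.\tag{9}$$

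**Step 3: the exceptional set.** For each integer $\ell\ge\ell_0$, choose a finite $\delta_\ell$-net of the sphere. For each $e$ in the net, discard the directions $n$ for which $S(e,\ell)\cdot n$ is not dense in $\mathbb R$. Let $\mathcal E$ be the set of all directions discarded, over the countably many choices of $(w,f,\varepsilon,\ell,e)$. By Lemma 8, $\mathcal E$ is σ-thin.

Let $n\notin\mathcal E$ and $t\in\mathbb R$. For each integer $\ell\ge\ell_0$, pick $e$ in the net with $|n-e|\le\delta_\ell$. By density there is $y\in S(e,\ell)$ with $|y\cdot n-t|\le\delta_\ell$, so (9) holds. Therefore $\nu D^+(f)\ge m-4\varepsilon$. Let $\varepsilon\to0$ and apply Lemma 7 with $\varrho=\rho$. ∎

## 7. Proof of Theorem 4

Call $Y\subset\mathbb R$ *$c$-porous* if every bounded interval $J$ contains an open interval of length $c|J|$ disjoint from $Y$. Such a set has Hausdorff dimension less than $1$. Indeed, take an integer $p\ge3/c$. Every $p$-adic interval has a closed child disjoint from $Y$, so $\dim_HY\le\log(p-1)/\log p$.

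**Lemma 9.** *Every thin set is a finite union of sets $K$ with the following property. There are an index $j$ and $c>0$ such that $n_j$ has constant sign on $K$, $|n_j|\ge d^{-1/2}$ on $K$, and*
$$\{x\cdot n/|n_j|:\ n\in K\}\quad\text{is $c$-porous for every }x\in\mathbb R^d .$$

*Proof.* Let $S$ and $\delta$ witness thinness, and let $S$ meet every ball of radius $R$. Split the set according to an index $j$ with $|n_j|\ge d^{-1/2}$ and the sign of $n_j$. Say $j=1$, and write $n/n_1=(1,u)$ with $u\in\mathbb R^{d-1}$. Then $|(1,u)|\le\sqrt d$. Split further, so that on each piece the set $U$ of values of $u$ has diameter at most $\delta/(2R)$. Fix $u_0\in U$.

Given $\xi\in\mathbb R^{d-1}$ and $a\in\mathbb R$, choose $y=(y_1,y')\in S$ within distance $R$ of $(-a,\xi)$. Put $b=-y_1-(y'-\xi)\cdot u_0$. Then $|b-a|\le R\sqrt d$. For every $u\in U$,
$$|\xi\cdot u-b|=|y\cdot(1,u)-(y'-\xi)\cdot(u-u_0)|\ge\delta/2 .$$
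So every interval of length $2R\sqrt d+\delta$ contains an open interval of length $\delta$ that misses $\xi\cdot U$. Rescaling $\xi$ gives the same statement at every scale. Finally, for $x=(x_1,\xi)$, the set in the lemma is $\pm(x_1+\xi\cdot U)$. ∎

**Proof of (1).** Let $K$ and $U$ be as above. All the sets $\xi\cdot\overline U$ are porous, so they have dimension less than $1$. The Marstrand–Mattila projection theorem [M, Chapter 9] says that, for a compact set $\overline U\subset\mathbb R^{d-1}$,
$$\dim_H(\xi\cdot\overline U)=\min(1,\dim_H\overline U)\quad\text{for almost every unit vector }\xi .$$
(For $d=2$ this is trivial.) Hence $\dim_H\overline U<1$. Since $K$ is a Lipschitz image of $U$, we get $\dim_HK<1$.

For the example, let $p\ge3$, and let $C_p\subset[0,1]$ consist of the numbers that have a base-$p$ expansion without the digit $1$. This set is $c$-porous for some $c\le1/2$, and has dimension $\log(p-1)/\log p$. By porosity, the set
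$$S=\{y\in\mathbb R^d:\ \operatorname{dist}(-y_1,\,y_2C_p)\ge c/2\}$$
meets every unit segment parallel to the first axis. It shows that
$$K_p=\{(1,u,0,\dots,0)/\sqrt{1+u^2}:\ u\in C_p\}$$
is thin. The union of the sets $K_p$ has dimension $1$.

**Proof of (2).** Cover $A$ by sets $K_1,K_2,\dots$ as in Lemma 9, with indices $j_p$ and constants $c_p$. For $x\in\mathbb Z^d$, the set
$$Y_p(x)=\{2+x\cdot n/|n_{j_p}|:\ n\in K_p\}$$
is $c_p$-porous.

Start with $J_0(x)=[0,1]$. Inside $J_{p-1}(x)$ choose an open interval of relative length $c_p$ that misses $Y_p(x)$, and let $J_p(x)$ be its closed middle third. The length $\delta_p$ of $J_p(x)$ does not depend on $x$. Take $v(x)\in\bigcap_pJ_p(x)$. Then
$$\operatorname{dist}(v(x),Y_p(x))\ge\delta_p\qquad\text{for all }x\text{ and }p .$$

Let $N=2$, and let $H$ be block diagonal with $H_{xx}=\operatorname{diag}(v(x),3)$. Then $\sigma(H)\subset[0,1]\cup\{3\}$ and $\rho(2)=1$.

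For $n\in K_p$, take the scalar wall $w(s)=\max(-s,0)/|n_{j_p}|$. The operator $H_{n,0}$ is diagonal. Each of its entries lies in $[0,1]\cup[3,\infty)$ or equals $v(x)-x\cdot n/|n_{j_p}|$. All entries are at distance at least $\delta_p$ from $2$, so $2\notin\sigma(H_{n,0})$. ∎

## 8. Proof of Theorem 5

**Step 1: ergodic directions.** Let $\widetilde\Omega$ be the quotient of $\Omega\times\mathbb R^d$ by $(\omega,y+a)\sim(T_a\omega,y)$, $a\in X$. Identify it with the product of $\Omega$ and a unit cell, with the product probability measure. Translation in $y$ is an ergodic action of $\mathbb R^d$ on $\widetilde\Omega$.

Let $\Pi_n$ be the orthogonal projection of $L^2(\widetilde\Omega)$ onto the mean-zero functions invariant under $n^\perp$. These projections commute, because $\mathbb R^d$ is abelian. If $n'\ne\pm n$, then $n^\perp+n'^\perp=\mathbb R^d$, so $\Pi_n\Pi_{n'}=0$. By separability, $\Pi_n=0$ for all but countably many $n$.

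Suppose that $T$ is mixing. On the orthogonal complement of $L^2(\mathbb R^d/X)$, the matrix coefficients of the action tend to zero at infinity. That complement therefore contains no nonzero $n^\perp$-invariant vector. A nonconstant character of $\mathbb R^d/X$ is $n^\perp$-invariant only if $n$ is rational. So $\Pi_n=0$ for every irrational $n$.

From now on fix $n$ with $\Pi_n=0$, so that $n^\perp$ acts ergodically.

**Step 2: the averaged sum rule.** Fix $w\in\mathcal W$ and $f\in\mathcal F$, and put $\nu=\operatorname{Lip}(w)$. Let $M(\omega,s)=f(H_{\omega,n,-s})_{00}$ and $\mu=\operatorname{tr}M\ge0$. Covariance gives
$$f(H_{\omega,n,t})_{xx}=M(T_x\omega,\,x\cdot n-t).$$
Divide (2) by $|Q|$, take expectations, and let $Q$ run through large balls. The constant in (6) is uniform in $\omega$, so dominated convergence gives
$$-\int\mathbb E\operatorname{tr}\big(w'(s)M(\cdot,s)\big)\,ds=\int f(E)k(E)\,dE .$$
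By (8),
$$\int\mathbb E\,\mu(\cdot,s)\,ds\ge\nu^{-1}\int fk.\tag{10}$$

**Step 3: the spatial average.** Let $\eta\in\mathcal F$, and let $\chi$ be a continuous, compactly supported probability density on $n^\perp$. The function
$$\Phi(\omega,y)=\sum_{x\in X}\chi(\pi_n(x-y))\,\eta((x-y)\cdot n)\,\mu(T_x\omega,(x-y)\cdot n)$$
is bounded and well defined on $\widetilde\Omega$. Its mean is $\int\eta(s)\,\mathbb E\mu(\cdot,s)\,ds$.

By Wiener's pointwise ergodic theorem [W], for almost every $(\omega,y)$ the average of $\Phi(\omega,y+v)$ over $v\in n^\perp$, $|v|\le\ell$, converges to this mean. With $t=y\cdot n$, that average differs by $O(1/\ell)$ from
$$A_\ell(\omega,t)=b_\ell^{-1}\sum_{|\pi_nx|\le\ell}\eta(x\cdot n-t)\operatorname{tr}f(H_{\omega,n,t})_{xx}.$$
So almost surely $A_\ell(\omega,t)$ converges to the mean for almost every $t$. By Lemma 6, the functions $A_\ell(\omega,\cdot)$, $\ell\ge1$, are equicontinuous. The convergence therefore holds for every $t$.

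Since $0\le\eta\le1$ has compact support, it follows that $D^-(f)\ge\int\eta(s)\,\mathbb E\mu(\cdot,s)\,ds$. Let $\eta\uparrow1$ and use (10) to get $D^-(f)\ge\nu^{-1}\int fk$.

There are only countably many triples $(w,f,\eta)$. So almost surely this inequality holds for all $w\in\mathcal W$, all $f\in\mathcal F$ and all $t$. Lemma 7 with $\varrho=k$ completes the proof. ∎
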